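\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}

\title{Uniqueness of the ground state of the (CR) equation in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Buckmaster, Germain, Hani and Shatah obtained stationary waves of the continuous resonant (CR) equation by maximizing its Hamiltonian, and asked whether the maximizer is unique modulo symmetries. We prove that it is in dimension 3, where it is radial, positive, orbitally stable, and not a Gaussian. This classifies the extremizers of the inequality $\|e^{it\Delta}u\|_{L^4(\RR^{1+3})}^4\leq C\|u\|_{L^2}^3\|\nabla u\|_{L^2}$. In dimensions 5 and 6 we determine the phase of the maximizers and exclude Gaussians, but uniqueness remains open.
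\end{abstract}

\section{Introduction}

This paper is concerned with the ground states of the \emph{continuous resonant} equation. We first recall the equation and what is known about them.

\subsection{Presentation of the equation}

The equation is
\begin{equation}\tag{CR}\label{CR}
i\partial_t g=\mathcal T(g,g,g)=\iiint g(\xi_1)\overline{g(\xi_2)}g(\xi_3)\,\delta(\xi_1-\xi_2+\xi_3-\xi)\,\delta(\Omega)\,d\xi_1d\xi_2d\xi_3,
\end{equation}
where $\xi\in\RR^d$ and $\Omega=|\xi_1|^2-|\xi_2|^2+|\xi_3|^2-|\xi|^2$. It is a large box limit of the cubic Schr\"odinger equation, see \cite{FGH,BGHS}. Its Hamiltonian is
$$
\mathcal H(g)=\frac12\int\mathcal T(g,g,g)\,\overline g\,d\xi=\frac{(2\pi)^{d-1}}2\iint|e^{it\Delta}\check g|^4\,dx\,dt .
$$

\subsection{Stationary solutions}

Ground states are the maximizers of $\mathcal H$ under the constraint
\begin{equation}\label{constraint}
\|g\|=1\ \ (d=2),\qquad \|g\|^2+\|\xi g\|^2=1\ \ (3\leq d\leq5),\qquad \|\xi g\|=1\ \ (d=6),
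\end{equation}
where $\|\cdot\|$ is the $L^2$ norm. Theorem 1 of Buckmaster, Germain, Hani and Shatah \cite{BGHS} states that maximizers exist, and that maximizing sequences are compact modulo symmetries; the case $d=6$ is due to Shao \cite{SS}. The question of uniqueness is raised in \cite{BGHS}.

To our knowledge, the answer was known only when the maximizers are Gaussians. This is the case for $d=2$, by Foschi \cite{DF} and Hundertmark--Zharnitsky \cite{HZ}, and for $d=4$, by Carneiro \cite{Ca}. In the other dimensions Gaussians do not solve the Euler--Lagrange equation, so there is no explicit candidate.

We settle the case $d=3$ in Theorem \ref{main}: the maximizers are exactly the functions
$$
e^{i(\theta+x_0\cdot\xi+\tau|\xi|^2)}Q(\xi),
$$
for a single positive radial function $Q$. Uniqueness therefore holds for $d=2,3,4$, which are the dimensions where \cite{BGHS} proves global well-posedness for finite mass and kinetic energy. We do not prove uniqueness for $d=5,6$. There we only obtain Proposition \ref{phase}.

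\subsubsection{Method}
We show that every nonnegative maximizer lies, after normalization, in an explicit convex set on which the deficit functional is strictly convex. Chen, Guo, Wei and Yu \cite{CGWY} used the same scheme for the boson star equation, including the normalization by maximal overlap with a trial function. Their problem reduces to radial functions by rearrangement; here radial symmetry comes only as a consequence of uniqueness.

The key a priori estimate is obtained by differentiating along the heat flow of Bennett, Bez, Carbery and Hundertmark \cite{BBCH}, and bounding the dissipation by an isoperimetric inequality. We then pass from local to global stability along this flow, an idea used for the Sobolev inequality in \cite{DEFFL}. The local estimates rely on Hermite expansions, as does the analysis of Gaussians in \cite{GN}. All numerical inequalities below can be checked by hand.

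\subsection{Notations}

We write $\check g$ for the unitary inverse Fourier transform, $L^{2,1}$ for the space of $g\in L^2$ with $\xi g\in L^2$, and $d\omega$ for the uniform probability measure on the unit sphere. For functions of $(\xi,\eta)\in\RR^{2d}$ we set
$$
r=|\xi-\eta|,\qquad \|Z\|_{(a)}^2=\iint r^a|Z|^2\,d\xi\,d\eta,\qquad u\odot v=u\otimes v+v\otimes u,
$$
and $\langle\cdot,\cdot\rangle_{(a)}$ is the associated scalar product. Finally, $\cI_a(f)=\iint r^af(\xi)f(\eta)\,d\xi\,d\eta$.

\section{Structure of the Hamiltonian}

\subsection{A projection formula}

Define
$$
PZ(\xi,\eta)=\int Z\Big(\frac{\xi+\eta+r\omega}2,\frac{\xi+\eta-r\omega}2\Big)\,d\omega .
$$
This is the average of $Z$ over the orthogonal maps of $\RR^{2d}$ which fix $\xi+\eta$ and act on $\xi-\eta$ by $O(d)$. It is thus an orthogonal projection for each $\langle\cdot,\cdot\rangle_{(a)}$. Let
$$
\cQ_a(g)=\|P(g\otimes g)\|_{(a)}^2,\qquad \cD_a(g)=\|(1-P)(g\otimes g)\|_{(a)}^2,
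$$
so that $\cQ_a(g)+\cD_a(g)=\cI_a(|g|^2)$. Integrating in polar coordinates in $\xi_1-\xi_3$ gives the representation of \cite{HZ,Ca}:
\begin{equation}\label{rep}
\mathcal T(g,g,g)=\frac{|\mathbb S^{d-1}|}{2^{d}}\int r^{d-2}P(g\otimes g)\,\overline{g(\eta)}\,d\eta,\qquad \mathcal H(g)=\frac{|\mathbb S^{d-1}|}{2^{d+1}}\,\cQ_{d-2}(g).
\end{equation}
We will use the equality case of \cite[Theorem 1]{Ca}: if $0<\cI_{d-2}(|h|^2)<\infty$, then $P(h\otimes h)=h\otimes h$ if and only if $h$ is a Gaussian, that is, $h=e^{a|\xi|^2+b\cdot\xi+c}$ with complex coefficients.

\subsection{Symmetries and scaling}\label{scaling}

From now on $d=3$, except in Section \ref{basic}. Put
$$
\Phi(g)=\frac{\|g\|^2\,\|g\otimes g\|_{(2)}}{\sqrt6},\qquad S=\sup_{0\neq g\in L^{2,1}}\frac{\cQ_1(g)}{\Phi(g)} .
$$
The quotient is invariant under translations, dilations and multiplication by constants. A function attaining $S$ will be called an \emph{extremizer}. Since $\|g\otimes g\|_{(2)}^2=2\|g\|^2\|\xi g\|^2-2|\int\xi|g|^2|^2$, we have
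\begin{equation}\label{Phi}
\Phi(g)\leq\frac{\|g\|^3\|\xi g\|}{\sqrt3}\leq\frac3{16}\big(\|g\|^2+\|\xi g\|^2\big)^2 .
\end{equation}
The invariances allow us to make both inequalities equalities. Hence the maximizers of $\mathcal H$ under \eqref{constraint} are the extremizers such that
\begin{equation}\label{normal}
\|g\|^2=\tfrac34,\qquad\|\xi g\|^2=\tfrac14,\qquad\int\xi|g|^2\,d\xi=0 .
\end{equation}
The Gaussian $\Gamma=(2\pi)^{-3/4}e^{-|\xi|^2/4}$ satisfies $\|\Gamma\|=\Phi(\Gamma)=1$, and gives
$$
S\geq S_0:=\cQ_1(\Gamma)=\frac4{\sqrt\pi}=2.25675\ldots
$$

We recall two classical facts: $\cI_{-1}$ is positive definite, and $\cI_1(f)\leq0$ if $\int f=0$.

\begin{lemma}\label{potential}
If $f$ is a probability density with $\int|\xi|^2f=3$, then $\cI_1(f)\leq\frac4{\sqrt3}$ and $\cI_{-1}(f)\geq\frac6{5\sqrt5}$.
\end{lemma}

\begin{proof}
Let $\nu$ be the uniform probability on the sphere of radius $R=\sqrt3$. Then $|\cdot|*\nu\leq R+\frac{|\xi|^2}{3R}$, with equality for $|\xi|\leq R$. Expanding $\cI_1(f-\nu)\leq0$ gives $\cI_1(f)\leq\frac{4R}3$.

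Now let $\nu$ be uniform on the ball of radius $R=\sqrt5$. Then $|\cdot|^{-1}*\nu\geq\frac{3R^2-|\xi|^2}{2R^3}$, with equality on the ball. Expanding $\cI_{-1}(f-\nu)\geq0$ gives $\cI_{-1}(f)\geq\frac6{5R}$.
\end{proof}

\subsection{Heat flow}

We need the following form of the isoperimetric inequality on the projective plane.

\begin{lemma}\label{iso}
If $h$ is smooth and even on $\mathbb S^2$, with mean $\bar h$, then
$$
\Big(\int|\nabla h|\,d\omega\Big)^2\geq2\int(h-\bar h)^2\,d\omega .
$$
\end{lemma}

\begin{proof}
By the coarea formula, Sard's theorem and Minkowski's inequality, it suffices to treat $h=\mathbf 1_G$, where $G=-G$ has smooth boundary. The integral on the left is then the length of $\partial G$ divided by $4\pi$.

No component $C$ of $\partial G$ satisfies $C=-C$. Otherwise the antipodal map, having no fixed point, would exchange the two discs bounded by $C$, whereas near $C$ the set $G$ lies in only one of them. The components thus come in pairs $\pm C_j$, bounding disjoint discs $\pm D_j$, each of measure $a_j$, say. Comparing jumps, we see that $\mathbf 1_G$ differs by a constant from a signed sum of the functions $\mathbf 1_{D_j\cup-D_j}$. Therefore
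$$
\|h-\bar h\|_{L^2(d\omega)}\leq\sum_j\sqrt{2a_j(1-2a_j)}\leq\frac1{\sqrt2}\sum_j2\sqrt{a_j(1-a_j)} .
$$
The isoperimetric inequality on $\mathbb S^2$ says that $C_j$ has length at least $4\pi\sqrt{a_j(1-a_j)}$.
\end{proof}

Part (i) of the next proposition is the monotonicity of \cite{BBCH}.

\begin{proposition}\label{heat}
Let $0\leq g\in L^{2,1}$ with $\|g\|=1$, and let $g_t=(e^{t\Delta}g^2)^{1/2}$.
\begin{itemize}
\item[(i)] $\cD_0(g_t)$ is nonincreasing on $[0,\infty)$.
\item[(ii)] If $g$ is an extremizer, then $\cD_0(g)<0.0381$.
\end{itemize}
\end{proposition}

\begin{proof}
The map $t\mapsto g_t$ is continuous from $[0,\infty)$ to $L^{2,1}$, because $|\sqrt a-\sqrt b|^2\leq|a-b|$. For $t>0$, the function $\Psi=g_t\otimes g_t$ is smooth and positive, and $\partial_t\Psi=\Delta\Psi+|\nabla\Psi|^2/\Psi$ on $\RR^6$. Hence $\phi=P\Psi$ satisfies
$$
(\partial_t-\Delta)\phi^2=2\phi\,P\Big(\frac{|\nabla\Psi|^2}\Psi\Big)-2|\nabla\phi|^2 .
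$$
Write $\xi-\eta=r\omega$ and $|\nabla\Psi|^2=|\nabla'\Psi|^2+2r^{-2}|\nabla_\omega\Psi|^2$, where $\nabla'$ collects the derivatives in $\xi+\eta$ and $r$. Note that $\Psi$ is even in $\omega$. The Cauchy--Schwarz inequality and Lemma \ref{iso} give
$$
\phi\,P\Big(\frac{|\nabla'\Psi|^2}\Psi\Big)\geq|\nabla\phi|^2,\qquad
\phi\,P\Big(\frac{|\nabla_\omega\Psi|^2}\Psi\Big)\geq\big(P|\nabla_\omega\Psi|\big)^2\geq2P\big((\Psi-\phi)^2\big).
$$
Consequently
\begin{equation}\label{super}
(\partial_t-\Delta)\phi^2\geq8r^{-2}P\big((\Psi-\phi)^2\big).
\end{equation}
Let $\chi_R$ be a standard cutoff to the ball of radius $R$ in $\RR^6$. Testing \eqref{super} against $\chi_R$ and letting $R\to\infty$ shows that $\cQ_0(g_t)$ is nondecreasing, which is (i).

For (ii), a translation and a unitary dilation reduce us to $\int\xi g^2=0$ and $\|\xi g\|^2=3$. Then $\cQ_1(g)=S$ and $\Phi(g_t)=\sqrt{1+2t}$. We test \eqref{super} against $r\chi_R$. Since $\Delta(r\chi_R)=4\chi_R/r+O(1/R)$ and $\int\phi^2\leq1$, we obtain
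$$
S\sqrt{1+2t}-S\geq\cQ_1(g_t)-\cQ_1(g)\geq\int_0^t\big(4\cQ_{-1}+8\cD_{-1}\big)(g_{t'})\,dt' .
$$
Divide by $t$ and let $t\to0$. As $\cQ_{-1}$ and $\cD_{-1}$ are lower semicontinuous on $L^2$, this yields
$$
4\cI_{-1}(g^2)+4\cD_{-1}(g)\leq S .
$$
On the other hand $\cD_1(g)=\cI_1(g^2)-S$. By Lemma \ref{potential} and the inequality $2r+4/r\geq4\sqrt2$,
$$
4\sqrt2\,\cD_0(g)\leq2\cD_1(g)+4\cD_{-1}(g)\leq\frac8{\sqrt3}-\frac{24}{5\sqrt5}-S_0<0.2155 .\qedhere
$$
\end{proof}

\section{Estimates near the Gaussian}

\subsection{Orthogonality}

Let $E$ be the space of real functions in $L^{2,1}$ which are $L^2$-orthogonal to $\Gamma$, $\xi_j\Gamma$ and $|\xi|^2\Gamma$. For $v\in E$, set
$$
m_v=\|v\|^2,\qquad s_v=\|v\|^2+\tfrac13\|\xi v\|^2,\qquad y_v=\tfrac16\|v\otimes v\|_{(2)}^2 .
$$
If $v\in E$, then $\int r^2\Gamma(\xi)v(\xi)\,d\xi=0$ for every $\eta$. It follows that $\Gamma\otimes\Gamma$, $\Gamma\odot E$ and $E\otimes E$ are mutually orthogonal, both for $\langle\cdot,\cdot\rangle_{(0)}$ and for $\langle\cdot,\cdot\rangle_{(2)}$. Moreover, for $u,v\in E$,
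\begin{gather}
\|\Gamma\odot v\|_{(0)}^2=2m_v,\qquad\|\Gamma\odot v\|_{(2)}^2=6s_v,\qquad\Phi(\Gamma+v)=(1+m_v)\sqrt{1+s_v+y_v},\label{norms}\\
y_v\leq m_v(s_v-m_v)\leq\tfrac14s_v^2,\qquad\|u\odot v\|_{(2)}^2\leq6s_us_v .\label{polar}
\end{gather}
The last bound follows from $y_v\leq s_v^2/4$ by polarization.

\begin{lemma}\label{block}
Let $P$ be an orthogonal projection in a real Hilbert space, and let $Z_1\perp Z_2$.
\begin{itemize}
\item[(i)] If $\|PZ_1\|^2\leq\frac25\|Z_1\|^2$, then $\|P(Z_1+Z_2)\|^2\leq\frac23\|Z_1\|^2+\frac32\|Z_2\|^2$.
\item[(ii)] If $\|PZ_1\|^2\leq\frac23\|Z_1\|^2$ and $\|Z_2\|^2\leq\frac12\|Z_1\|^2$, then
$\|P(Z_1+Z_2)\|\leq\sqrt{2/3}\,\|Z_1\|+\sqrt{1/3}\,\|Z_2\|$.
\end{itemize}
\end{lemma}

\begin{proof}
For a unit vector $Y=PY$, write $|\langle Y,Z_i\rangle|=a_i\|Z_i\|$ with $a_1^2+a_2^2\leq1$. In case (i) we have $a_1^2\leq\frac25$, so $\frac32a_1^2+\frac23a_2^2\leq1$, and Cauchy--Schwarz concludes. In case (ii) we have $a_1^2\leq\frac23$, and $a_1\|Z_1\|+\sqrt{1-a_1^2}\,\|Z_2\|$ is increasing on this range.
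\end{proof}

\subsection{Hermite expansion}

The Bargmann transform $v\mapsto F(z)=\int v\,\Gamma\,e^{z\cdot\xi-|z|^2/2}\,d\xi$, with $z\in\RR^3$, identifies $L^2$ with the Fock space. There the monomials are orthogonal, $\|z^\alpha\|^2=\alpha!$, and $\partial_j^*=z_j$. The function $\Gamma$ becomes $1$, and multiplication by $\xi_j$ becomes $z_j+\partial_j$. The transform on $\RR^6$ commutes with orthogonal maps, so $P$ is given by the same formula in the variables $(z,z')$.

Let $V_{N,\ell}$ be the space of homogeneous polynomials of degree $N$ of the form $|z|^{N-\ell}$ times a harmonic polynomial of degree $\ell$, where $N-\ell=2n$ is even. Finite sums of elements of the $V_{N,\ell}$ with $(N,\ell)\neq(0,0),(1,1),(2,0)$ are dense in $E$. Write
$$
\beta=\frac{\ell(\ell+1)}{N+1}.
$$
For $F\in V_{N,\ell}$ we have
\begin{equation}\label{lap}
\|\Delta F\|^2=(N-\ell)(N+\ell+1)\|F\|^2=(N+1)(N-\beta)\|F\|^2 .
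\end{equation}

Consider the operator
$$
KF(z)=P(F\otimes1)(z,0)=\int F\Big(\frac{z+|z|\omega}2\Big)d\omega,
$$
for which $\|P(F\otimes1)\|^2=\langle F,KF\rangle$. It is familiar from the linearized Boltzmann equation for Maxwell molecules. The point $\frac12(z+|z|\omega)$ has modulus $t|z|$, where $t$ is the cosine of its angle with $z$, and $t$ has law $2t\,dt$ on $[0,1]$. By the Funk--Hecke formula, $K$ acts on $V_{N,\ell}$ as the scalar
$$
k_{N,\ell}=2\int_0^1t^{N+1}L_\ell(t)\,dt=\frac{(N+1)!\,n!}{2^\ell\,(2n+1)!\,(n+\ell+1)!},
$$
where $L_\ell$ is the Legendre polynomial. In particular $k_{2n,0}=\frac1{n+1}$, and
\begin{equation}\label{ratios}
\frac{k_{N-1,\ell-1}}{k_{N,\ell}}=1+\frac{\ell+1}{N+1},\qquad
\frac{k_{N-1,\ell+1}}{k_{N,\ell}}=1-\frac{\ell}{N+1},\qquad
\frac{k_{N-2,\ell}}{k_{N,\ell}}=1+\frac{2-\beta}N .
\end{equation}
Thus $k_{N,\ell}$ decreases with $\ell$ when $n$ is fixed. On $E$ we have $k_{N,\ell}\leq\frac15$, with six exceptions:
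\begin{equation}\label{exceptions}
k_{3,1}=k_{4,0}=\tfrac13,\qquad k_{2,2}=k_{5,1}=k_{6,0}=\tfrac14,\qquad k_{4,2}=\tfrac5{24}.
\end{equation}

Let $F\in V_{N,\ell}$ have norm one, and write $k=k_{N,\ell}$. The components of $\nabla F$ lie in $V_{N-1,\ell-1}\oplus V_{N-1,\ell+1}$. The corresponding parts of $\nabla F$ have squared norms
$$
\frac{\ell(N+\ell+1)}{2\ell+1}\qquad\text{and}\qquad\frac{(\ell+1)(N-\ell)}{2\ell+1}.
$$
Indeed, by \eqref{lap}, these values are the solution of the two linear equations $\|\nabla F\|^2=N$ and $\|\Delta\nabla F\|^2=(N-2)\|\Delta F\|^2$. Together with \eqref{ratios}, they give
\begin{equation}\label{grad}
\langle\nabla F,K\nabla F\rangle=(N+\beta)k,\qquad\|(K-k)\nabla F\|^2=\beta k^2 .
\end{equation}

\subsection{Bilinear estimates}

\begin{proposition}\label{bilinear}
Let $u,v\in E$ and $Z=(\Gamma+u)\odot v$. Then
\begin{equation}\label{B0}
\tfrac12\|PZ\|_{(0)}^2\leq\big(\tfrac23+3.1\,m_u\big)m_v .
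\end{equation}
If moreover $\|u\odot v\|_{(2)}^2\leq3s_v$, then
\begin{equation}\label{B2}
\|PZ\|_{(2)}\leq2\sqrt{s_v}+\tfrac1{\sqrt3}\|u\odot v\|_{(2)} .
\end{equation}
\end{proposition}

\begin{proof}
\underline{Proof of \eqref{B0}.} The operator $P$ preserves the total degree $N$ and the total angular momentum $\ell$, so we may work in each sector $(N,\ell)$. There $Z=Z_1+Z_2$, where $Z_1=1\odot F$ with $F\in V_{N,\ell}$, and $Z_2$ is the component of $u\odot v$. We have $PZ_1=2Y$, where $Y=P(F\otimes1)$ is symmetric in $(z,z')$. Hence $\|PZ_1\|^2=2k\|Z_1\|^2$, with $k=k_{N,\ell}$. We claim that
\begin{equation}\label{sector}
\|P(Z_1+Z_2)\|^2\leq\tfrac23\|Z_1\|^2+\tfrac32\|Z_2\|^2\qquad\text{if }(N,\ell)\neq(4,0).
\end{equation}
This is clear if $F=0$, and follows from Lemma \ref{block}(i) if $k\leq\frac15$. It also holds for $(2,2)$ and $(3,1)$, since $Z_2=0$ in degree $N\leq3$.

In the four remaining sectors of \eqref{exceptions} we compute the component $Y_2$ of $Y$ in $E\otimes E$. Take $\|F\|=1$. Since $P$ commutes with $\nabla_z+\nabla_{z'}$ and $\Delta_z+\Delta_{z'}$,
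$$
Y(\cdot,0)=kF,\qquad\nabla_{z'}Y(\cdot,0)=(K-k)\nabla F,\qquad\Delta_{z'}Y(\cdot,0)=(K-k)\Delta F .
$$
Recall that $\||z'|^2\|^2=6$. By \eqref{lap}, \eqref{ratios} and \eqref{grad}, the component of $Y$ along $z_1',z_2',z_3',|z'|^2$ has squared norm $\rho k^2$, where
$$
\rho=\beta+\frac{(2-\beta)^2(N+1)(N-\beta)}{6N^2}.
$$
For $(4,2)$, $(5,1)$ and $(6,0)$, this component is orthogonal to its image under $z\leftrightarrow z'$, so $\|Y_2\|^2=k-2k^2-2\rho k^2$. For $(4,0)$ it is a multiple of $|z|^2|z'|^2$, so $\|Y_2\|^2=k-2k^2-\rho k^2$. With $b^2=2\|Y_2\|^2$ we find
$$
\begin{array}{c|cccc}
(N,\ell)&(4,2)&(5,1)&(6,0)&(4,0)\\ \hline
2k&5/12&1/2&1/2&2/3\\
\rho&97/75&23/27&7/9&5/6\\
b^2&1/54&1/27&1/18&1/27
\end{array}
$$
and in each case
$$
\|P(Z_1+Z_2)\|^2\leq2k\|Z_1\|^2+2b\|Z_1\|\|Z_2\|+\|Z_2\|^2 .
$$
In the first three cases $2k+2b^2\leq\frac23$, which proves \eqref{sector}.

Let $u_2,v_2$ be the components of $u,v$ in the five-dimensional space $V_{2,2}$. In the sector $(4,0)$, $Z_2$ is the rotation invariant part of $u_2\odot v_2$, so $\|Z_2\|=\frac2{\sqrt5}|\langle u_2,v_2\rangle|$. Hence
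$$
2b\|Z_1\|\|Z_2\|\leq\frac{4\sqrt2}{\sqrt{135}}\|u\|\|v\|\|v_2\|\leq\frac13\|v_2\|^2+\frac8{45}m_um_v .
$$
In the sector $(2,2)$, where $2k=\frac12$, inequality \eqref{sector} holds with exactly $\frac13\|v_2\|^2$ to spare. Summing over the sectors, and using $\|u\odot v\|_{(0)}^2\leq4m_um_v$, we get
$$
\|PZ\|_{(0)}^2\leq\tfrac43m_v+\big(6+\tfrac8{45}\big)m_um_v ,
$$
which implies \eqref{B0}.

\underline{Proof of \eqref{B2}.} Let $F$ be the transform of $v$, and $Y=P(F\otimes1)$. By \eqref{norms} and Lemma \ref{block}(ii), it suffices to prove that $\|Y\|_{(2)}^2\leq s_v$. By density and rotation invariance, we may assume that $F=\sum_NF_N$ is a finite sum with $F_N\in V_{N,\ell}$ and $\ell$ fixed. We drop the index $\ell$.

Let $A=\nabla_z-\nabla_{z'}$ and $B=\nabla_z+\nabla_{z'}$, and let $\mathcal N$ be the total degree. Then
$$
r^2=A\cdot A+(A\cdot A)^*+4\mathcal N-2B^*\cdot B+6 ,
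$$
and $A\cdot A$, $B$ and $\mathcal N$ commute with $P$. Using \eqref{grad}, we obtain
\begin{align*}
\|Y\|_{(2)}^2&=\sum(2N+6-2\beta)k_N\|F_N\|^2+2\sum k_{N-2}\langle F_{N-2},\Delta F_N\rangle,\\
3s_v&=\sum(2N+6)\|F_N\|^2+2\sum\langle F_{N-2},\Delta F_N\rangle .
\end{align*}
Put $e_N=\frac13-k_N$, which is nonnegative on $E$. By \eqref{lap},
$$
2|\langle F_{N-2},\Delta F_N\rangle|\leq(N+\tfrac12)\big(\|F_{N-2}\|^2+\|F_N\|^2\big).
$$
Therefore $s_v-\|Y\|_{(2)}^2\geq\sum c_N\|F_N\|^2$, where
$$
c_N=(N+\tfrac72)e_N+2\beta k_N-(N+\tfrac12)e_{N-2},
$$
and the last term is absent for the lowest $N$ occurring in $E$. In that case $c_N\geq0$ trivially. Otherwise \eqref{ratios} gives
$$
c_N=3e_N+k_N\Big(2\beta+(2-\beta)\frac{N+1/2}N\Big)\geq0 .\qedhere
$$
\end{proof}

\subsection{The linear term}

Let $U=|\cdot|*\Gamma^2$. For $w\in E$,
\begin{equation}\label{expand}
\cQ_1(\Gamma+w)=S_0+4\langle U\Gamma,w\rangle+2\cI_1(\Gamma w)+\|P(\Gamma\odot w+w\otimes w)\|_{(1)}^2,
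\end{equation}
and $\cI_1(\Gamma w)\leq0$ because $\int\Gamma w=0$.

\begin{lemma}\label{source}
For $w\in E$, we have $|\langle U\Gamma,w\rangle|\leq0.032\sqrt{s_w}$.
\end{lemma}

\begin{proof}
We may assume that $w$ is radial. Let $c_n$, $n\geq2$, be its coefficients in the orthonormal basis $|z|^{2n}/\sqrt{(2n+1)!}$.

The transform of $U\Gamma$ is the mean of $|z+X|$, where $X$ is a centered Gaussian vector with covariance $2I$. It is radial, equals $S_0$ at the origin, and has Laplacian $2\operatorname{erf}(|z|/2)/|z|$. It is therefore equal to
$$
S_0\sum_{n\geq0}\frac{(-1)^{n+1}|z|^{2n}}{(4n^2-1)\,4^n\,n!}.
$$
Its coefficients $S_0a_n$ in the same basis satisfy
$$
a_2^2=\frac1{1920},\quad a_3^2=\frac1{35840},\quad a_4^2<2.5\cdot10^{-6},\quad\frac{a_{n+1}^2}{a_n^2}=\frac{(2n-1)^2}{8(n+1)(2n+3)}<\frac14 .
$$
Next,
$$
3s_w=\sum(4n+6)c_n^2+2\sum\sqrt{(2n+2)(2n+3)}\,c_nc_{n+1}.
$$
Bound the absolute value of the $n$-th cross term by $\mu_nc_n^2+\frac{(2n+2)(2n+3)}{\mu_n}c_{n+1}^2$, with $\mu_2=\frac{14}3$, $\mu_3=6$, and $\mu_n=2n-1$ for $n\geq4$. This gives $3s_w\geq\sum d_nc_n^2$, where $d_2=\frac{28}3$, $d_3=d_4=3$, and $d_n=3-\frac{12}{2n-3}>1$ for $n\geq5$. Finally,
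$$
\sum_{n\geq2}\frac{a_n^2}{d_n}\leq\frac{3a_2^2}{28}+\frac{a_3^2}3+\frac{2a_4^2}3<6.68\cdot10^{-5},\qquad 3S_0^2\cdot6.68\cdot10^{-5}<0.032^2 ,
$$
and the lemma follows by Cauchy--Schwarz.
\end{proof}

\section{Stationary waves}

\subsection{Basic properties}\label{basic}

In this subsection $3\leq d\leq6$. As observed in \cite{BGHS}, a maximizer under \eqref{constraint} satisfies, for some $\lambda>0$,
\begin{equation}\label{EL}
\mathcal T(g,g,g)=\lambda(1+|\xi|^2)g\quad(d\leq5),\qquad\mathcal T(g,g,g)=\lambda|\xi|^2g\quad(d=6).
\end{equation}
The next statement is analogous to results of Christ--Shao \cite{CS} on the sphere and of Christ--Quilodr\'an \cite{CQ} on the paraboloid.

\begin{proposition}\label{phase}
Let $3\leq d\leq6$, and let $g$ be a maximizer. Then $|g|$ is a maximizer, $|g|>0$ almost everywhere, and
$$
g=e^{i(\theta+x_0\cdot\xi+\tau|\xi|^2)}|g|
$$
for some $\theta,\tau\in\RR$ and $x_0\in\RR^d$. If $d\neq4$, then $g$ is not a Gaussian.
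\end{proposition}

\begin{proof}
Since $|P(g\otimes g)|\leq P(|g|\otimes|g|)$, the function $|g|$ is a maximizer, and equality holds almost everywhere in this inequality.

Let $G=\{g\neq0\}$ and $d\mu=\delta(a\cdot b)\,da\,db$. By \eqref{EL} for $|g|$, for almost every $\xi\notin G$, the set of $(a,b)$ such that $\xi+a$, $\xi+b$ and $\xi+a+b$ all lie in $G$ is $\mu$-null. Let $B$ be the open unit ball. The $\mu$-measure of the corresponding set for $B$ is positive and lower semicontinuous on $\{|\xi|\leq1.1\}$, hence bounded below there. The images of $\mu$, restricted to a bounded set, under $a$, $b$ and $a+b$ are absolutely continuous. So there is $\varepsilon>0$ such that $|B\setminus G|\leq\varepsilon|B|$ implies $|1.1B\setminus G|=0$. By scaling and translation, this holds for every ball. Starting near a density point of $G$ and iterating, we find that $G$ has full measure.

Let $h=e^{-|\xi|^2}g/|g|$. The equality noted above now means that $P(h\otimes h)=h\otimes h$. By Carneiro's theorem $h$ is a Gaussian, which gives the form of the phase.

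If $g$ is a Gaussian, then \eqref{rep} and \eqref{EL} show that $|\cdot|^{d-2}*|g|^2$ is a polynomial of degree two. Its growth at infinity forces $d=4$.
\end{proof}

\subsection{The variational problem}

\begin{theorem}\label{main}
Let $d=3$. There is a radial function $Q\in L^{2,1}$, positive almost everywhere and not a Gaussian, with the following properties.
\begin{itemize}
\item[(i)] The maximizers of $\mathcal H(g)$ under the constraint $\|g\|^2+\|\xi g\|^2=1$ are exactly the functions
$$
e^{i(\theta+x_0\cdot\xi+\tau|\xi|^2)}Q(\xi),\qquad\theta,\tau\in\RR,\quad x_0\in\RR^3 .
$$
\item[(ii)] Let $C$ be the best constant in
$$
\|e^{it\Delta}\check g\|_{L^4(\RR^{1+3})}^4\leq C\|g\|^3\|\xi g\| .
$$
Equality holds exactly for the functions in (i), their dilates and their multiples. Moreover $C_0<C<1.005\,C_0$, where $C_0=(2\sqrt3\,\pi^{3/2})^{-1}$ is the value given by centered Gaussians.
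\end{itemize}
\end{theorem}

Existence is provided by \cite[Theorem 1]{BGHS}. The rest of the theorem will follow from the study of the functional
$$
J(w)=S\,\Phi(\Gamma+w)-\cQ_1(\Gamma+w)\geq0,\qquad w\in E,
$$
on the convex set
$$
\mathcal C=\{w\in E:\ m_w\leq0.01,\ s_w\leq0.027\}.
$$

\begin{proof}
\underline{Step 1: a first localization.} For $0\leq g\in L^{2,1}$ with $\|g\|=1$, let $\Theta(g)$ be the supremum of $\langle g,\Gamma'\rangle^2$ over all translates $\Gamma'$ of unitary dilates of $\Gamma$. It is attained, since $\Gamma'$ tends weakly to zero when its parameters leave every compact set. It is also continuous with respect to $g\in L^2$.

After a translation and a unitary dilation of $g$, the supremum is attained at $\Gamma$. Differentiating in the parameters shows that
\begin{equation}\label{gauge}
\Theta(g)^{-1/2}g=\Gamma+w,\qquad w\in E,\qquad m_w=\Theta(g)^{-1}-1 .
\end{equation}
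Applying \eqref{B0} with $u=w/2$ and $v=w$, we get $\cQ_0(\Gamma+w)\leq1+\frac43m_w+1.55\,m_w^2$. Hence
$$
\cD_0(g)\geq\frac{\frac23m_w-0.55\,m_w^2}{(1+m_w)^2}.
$$
In particular, $\Theta(g)=1/1.07$ implies $\cD_0(g)>0.0384$.

Now let $g\geq0$ be an extremizer of norm one. By Proposition \ref{heat}, $\cD_0(g_t)<0.0381$ for all $t\geq0$. The continuous function $\Theta(g_t)$ therefore never takes the value $1/1.07$. It tends to $1$ as $t\to\infty$, because the $L^1$ distance from $e^{t\Delta}g^2$ to the heat kernel tends to zero. Thus $\Theta(g)>1/1.07$, and the function $w$ in \eqref{gauge} satisfies
$$
J(w)=0,\qquad m_w<0.07 .
$$

\underline{Step 2: the Euler--Lagrange equation.} We show that this $w$ belongs to $\mathcal C$. We may assume $w\neq0$. Drop the index $w$, and put
$$
q=s+2y,\qquad\vartheta=\sqrt{1+s+y}.
$$
The function $\tau\mapsto J(\tau w)$ has a minimum at $\tau=1$. With $Z_1=\Gamma\odot w$ and $Z_2=w\otimes w$, we have
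$$
\langle P(Z_1+Z_2),P(Z_1+2Z_2)\rangle_{(1)}\leq\|P(Z_1+\tfrac32Z_2)\|_{(1)}^2 .
$$
Differentiating \eqref{norms} and \eqref{expand}, and using Lemma \ref{source} and $S\geq S_0$, we obtain
$$
\frac{S_0}4\Big(2m\vartheta+\frac{(1+m)q}\vartheta\Big)\leq0.032\sqrt s+\frac12\|P(Z_1+\tfrac32Z_2)\|_{(1)}^2 .
$$
We use $\|\cdot\|_{(1)}^2\leq\|\cdot\|_{(0)}\|\cdot\|_{(2)}$, and Proposition \ref{bilinear} with $u=\frac34w$ and $v=w$. The hypothesis of \eqref{B2} holds because $y\leq ms$. The last term is then at most
$$
\sqrt{(\tfrac23+\tfrac74m)m}\,\big(\sqrt{2s}+\tfrac32\sqrt y\big).
$$
The function $(\sqrt2+\frac32t)/\sqrt{1+2t^2}$ increases on $[0,\frac12]$, and $y/s\leq m$. Hence this term is at most $\gamma\sqrt{mq}$, where
$$
\gamma=\sqrt{\frac{\frac23+\frac74m}{1+2m}}\,\big(\sqrt2+\tfrac32\sqrt m\big)
\leq\big(1+\tfrac5{16}m\big)\Big(\frac2{\sqrt3}+\sqrt{\frac{3m}2}\Big).
$$
As $m<0.07$, we have $\gamma\leq1.1548+1.225\sqrt m+0.47\,m$. We have proved that
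\begin{equation}\label{key}
\frac{S_0}4\Big(2m\vartheta+\frac{(1+m)q}\vartheta\Big)\leq\big(0.032+\gamma\sqrt m\big)\sqrt q .
\end{equation}

The left-hand side is at least $\frac{S_0}{\sqrt2}\sqrt{m(1+m)q}\geq(1.5957+0.78\,m)\sqrt{mq}$. So $X=\sqrt m<0.265$ satisfies
$$
X\,(0.4409-1.225X+0.31X^2)\leq0.032 .
$$
This polynomial is concave on $[0,1]$. It exceeds $0.0321$ at $X=0.1$, and $0.036$ at $X=0.265$. Therefore $m<0.01$, and then $\gamma\leq1.282$.

Next divide \eqref{key} by $\vartheta$ and set $X'=\sqrt q/\vartheta$. This gives
$$
0.564\,(2m+X'^2)\leq0.032X'+1.282\sqrt m\,X'\leq0.032X'+1.128\,m+0.3643X'^2 ,
$$
whence $X'^2<0.0257$. Since $\vartheta^2\leq1+q$, we conclude that $s\leq q<0.027$. Thus $w\in\mathcal C$.

\underline{Step 3: strict convexity.} Let $w\in\mathcal C$ be arbitrary, with $m=m_w$ and $s=s_w$, and let $0\neq v\in E$. Primes now denote derivatives at $\tau=0$ along $w+\tau v$. Put $V=(\Gamma+w)\otimes(\Gamma+w)$, so that $V'=(\Gamma+w)\odot v$ and $V''=2v\otimes v$. Then
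$$
\tfrac14\cQ_1''=\tfrac12\|PV'\|_{(1)}^2+\cI_1(\Gamma v)+\langle P(\Gamma\odot w+w\otimes w),v\otimes v\rangle_{(1)} .
$$
By Proposition \ref{bilinear} and \eqref{polar}, the first term is at most
$$
\sqrt{\tfrac23+3.1\,m}\,\big(\sqrt2+\sqrt s\big)\sqrt{m_vs_v}\leq1.32\sqrt{m_vs_v}.
$$
The second term is nonpositive.

For the third, let $\|\cdot\|_*$ be the norm with weight $\sqrt6\,(\frac12+\frac{r^2}{12})$. This weight is at least $r$. With $\alpha_v=\frac12m_v+\frac14s_v$, formulas \eqref{norms} and \eqref{polar} give
$$
\|\Gamma\odot w\|_*^2=2\sqrt6\,\alpha_w,\qquad\|v\otimes v\|_*^2\leq\tfrac{\sqrt6}2m_vs_v\leq\sqrt6\,\alpha_v^2 .
$$
If $Z_1$ and $Z_2$ are orthogonal for this norm, then
$$
4\langle PZ_1,Z_2\rangle_{(1)}\leq\|P(Z_1+Z_2)\|_{(1)}^2\leq\|Z_1\|_*^2+\|Z_2\|_*^2 ,
$$
and by homogeneity $\langle PZ_1,Z_2\rangle_{(1)}\leq\frac12\|Z_1\|_*\|Z_2\|_*$. We apply this to $\Gamma\odot w$ and $v\otimes v$, and use Cauchy--Schwarz for $w\otimes w$. Since $\alpha_w\leq0.01175$, the third term is at most $(\sqrt{3\alpha_w}+\sqrt6\,\alpha_w)\alpha_v\leq0.22\,\alpha_v$. Altogether,
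\begin{equation}\label{Qpp}
\tfrac14\cQ_1''\leq1.32\sqrt{m_vs_v}+0.11\,m_v+0.055\,s_v .
\end{equation}

We turn to $\Phi=M\vartheta$, where $M=1+m$ and $\vartheta=\|V\|_{(2)}/\sqrt6\in[1,1+\frac s2]$. Orthogonality and \eqref{polar} give
$$
\tfrac16|\langle V,V'\rangle_{(2)}|\leq(1+\tfrac s2)\sqrt{ss_v},\qquad\tfrac16\|V'\|_{(2)}^2\geq s_v,\qquad\tfrac16\langle V,V''\rangle_{(2)}\geq-\tfrac12ss_v .
$$
Consequently $|\vartheta'|\leq(1+\frac s2)\sqrt{ss_v}$, and
$$
\vartheta''\geq\frac{1-\frac s2-s(1+\frac s2)^2}{1+\frac s2}\,s_v\geq0.945\,s_v .
$$
Since $M''=2m_v$ and $|M'|\leq2\sqrt{mm_v}$, it follows that
$$
\Phi''\geq2m_v+0.945\,s_v-0.067\sqrt{m_vs_v}>0 .
$$
Combining this with \eqref{Qpp} and $S/4\geq0.564$, we arrive at
$$
\tfrac14J''\geq1.018\,m_v+0.477\,s_v-1.358\sqrt{m_vs_v}.
$$
The right-hand side is positive, because $4\cdot1.018\cdot0.477>1.94$ and $1.358^2<1.85$. Hence $J$ is strictly convex on $\mathcal C$.

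\underline{Step 4: uniqueness and symmetry.} The nonnegative functional $J$ has at most one zero in $\mathcal C$, by Step 3. It has one, say $w_*$, by the existence theorem and Steps 1 and 2. Since $J$ and $\mathcal C$ are invariant under $O(3)$, the function $w_*$ is radial.

By Steps 1 and 2 again, every nonnegative extremizer has the form
$$
a\,(\Gamma+w_*)\big(\sigma(\xi-\xi_0)\big),\qquad a,\sigma>0,\quad\xi_0\in\RR^3 .
$$
The conditions \eqref{normal} force $\xi_0=0$ and determine $a$ and $\sigma$. There is thus exactly one nonnegative maximizer $Q$, and it is radial. Proposition \ref{phase} shows that $Q$ is positive almost everywhere and not a Gaussian, and that all maximizers have the form given in (i). Conversely, these phase factors preserve $\mathcal H$ and the constraint.

\underline{Step 5: the best constant.} By \eqref{rep}, $\|e^{it\Delta}\check g\|_{L^4}^4=\cQ_1(g)/(8\pi)$. By \eqref{Phi}, $C=S/(8\sqrt3\pi)$, and equality holds exactly for the extremizers with $\int\xi|g|^2=0$. These are the functions listed in (ii). Since $Q$ is not a Gaussian, $S>S_0$.

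For the upper bound, let $m$ and $s$ refer to $w_*$. Then $\Phi(\Gamma+w_*)\geq1+m+0.49\,s$. We estimate \eqref{expand} by Lemma \ref{source} and by Proposition \ref{bilinear} with $u=w_*/2$. The identity $J(w_*)=0$ then gives
$$
S-S_0\leq0.128\sqrt s+2.46\sqrt{ms}-2.25\,m-1.1\,s\leq0.128\sqrt s-0.42\,s<0.01 .
$$
This is less than $0.005\,S_0$.
\end{proof}

\begin{remark}
The proof does not extend as it stands to $d=5,6$. The weight $r^{d-2}$ is then neither conditionally negative definite nor bounded by a quadratic function of $r$. Moreover, Lemma \ref{iso} fails on spheres of dimension greater than two.
\end{remark}

\subsection{Stability}

By \eqref{EL}, $e^{-i\lambda(1+|\xi|^2)t}Q$ solves \eqref{CR} in dimension 3. Uniqueness allows us to apply the argument of Cazenave and Lions \cite{CL} to this single wave.

\begin{corollary}
Let $d=3$. For every $\varepsilon>0$ there is $\delta>0$ such that any solution of \eqref{CR} with $\|g(0)-Q\|_{L^{2,1}}<\delta$ satisfies
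$$
\sup_{t\geq0}\ \inf_{\theta,x_0,\tau}\big\|g(t)-e^{i(\theta+x_0\cdot\xi+\tau|\xi|^2)}Q\big\|_{L^{2,1}}<\varepsilon .
$$
\end{corollary}

\begin{proof}
By \cite{BGHS}, solutions with data in $L^{2,1}$ are global and conserve $\|g\|$, $\|\xi g\|$ and $\mathcal H$. If $g_n(0)\to Q$ and the $t_n$ are arbitrary, then $g_n(t_n)$, normalized so as to satisfy \eqref{constraint}, is a maximizing sequence. By the compactness statement in \cite[Theorem 1]{BGHS}, a subsequence converges in $L^{2,1}$ to a maximizer, after multiplication by factors $e^{i(x_n\cdot\xi+\tau_n|\xi|^2)}$. Theorem \ref{main} identifies the limit, and the corollary follows by contradiction.
\end{proof}

\end{document}
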